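\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\CT}{\mathsf{CT}}
\newcommand{\CHd}{\mathsf{CHd}}
\newcommand{\sig}{\mathsf{sig}}

\title{Approximate Cartesian Tree Matching\\ without Periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two sequences match in the Cartesian tree model when their minima are nested in
the same way. Given a text of length $n$, a pattern of length $m$, and a
threshold $k$, we want to know, for every length-$m$ fragment of the text, how
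many substitutions make it match the pattern, provided that at most $k$ suffice.
Charalampopoulos, Ellert, and Mohamed [STACS 2026] solved this problem in
$\cO(n\sqrt m\cdot k^{2.5})$ time for $k\le m^{1/5}$ and in $\cO(nk^5)$ time for
larger $k$, by building a theory of periodicity for Cartesian trees.

We give a short proof of a stronger bound: the problem can be solved
deterministically in $\cO(nk^2)$ time for every $k$. The proof uses no
periodicity. It rests on the observation that a long edge of the pattern's tree
crosses a slightly shifted copy of itself, and that the two copies then impose
opposite inequalities on the text.
\end{abstract}

\section{Introduction}

When searching a time series, one often cares about the shape of a fragment more
than about its values. The Cartesian tree $\CT(X)$ of a sequence
$X$~\cite{Vui80} is one description of shape: the leftmost minimum of $X$ is the
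root, and the parts of $X$ on its two sides recursively form the two subtrees.
Sequences with the same Cartesian tree are said to \emph{CT-match}. Park et
al.~\cite{Park20} introduced the problem of finding the fragments of a
length-$n$ text that CT-match a length-$m$ pattern, and solved it in linear time.

\paragraph{Approximate Cartesian tree matching.}
One corrupted value can rearrange the whole tree, so it is natural to allow
errors. Auvray et al.~\cite{Auv25} handle several notions of a single error in
$\cO(nm)$ time. For up to $k$ substitutions, the dynamic program of Kim and
Han~\cite{KH25} takes $\cO(mk)$ time per fragment and $\cO(nmk)$ time in total.
The best bounds we know of are due to Charalampopoulos, Ellert, and
Mohamed~\cite[Theorem~1]{CEM26}: $\cO(n\sqrt m\cdot k^{2.5})$ time for
$k\in[1,\lfloor m^{1/5}\rfloor]$ and $\cO(nk^5)$ time for
$k\in[\lfloor m^{1/5}\rfloor,m]$. Their proof develops a notion of block
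periodicity, treats aperiodic, partly periodic, and almost periodic patterns
separately, and shortens periodic fragments by means of two mirror-image
families of lemmas.

\paragraph{Our contributions.}
Following~\cite{CEM26}, we write $\CHd(X\leadsto P)$ for the least number of
characters of $X$ that must be replaced to obtain a string that CT-matches $P$,
and we put $\CHd_k(X\leadsto P)=\min\{k+1,\CHd(X\leadsto P)\}$.

\medskip\noindent
\fbox{\begin{minipage}{0.97\textwidth}
\textsc{Approximate CT-Matching with Substitutions}\\[2pt]
\textbf{Input:} Strings $T[1\dd n]$ and $P[1\dd m]$ with $m\le n$, and an integer $k\ge1$.\\
\textbf{Output:} The value $\CHd_k(X\leadsto P)$ for each length-$m$ fragment $X$ of $T$.
\end{minipage}}

\begin{theorem}\label{thm:main}
\textsc{Approximate CT-Matching with Substitutions} can be solved
deterministically in $\cO(nk^2)$ time.
\end{theorem}

Since $k^2\le\min\{\sqrt m\cdot k^{2.5},\,k^5\}$, this implies the main theorem
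of~\cite{CEM26} in both of its regimes. It also implies the $\cO(nmk)$ bound for
all $k\le m$. We use no result of~\cite{CEM26} or~\cite{KH25}. Apart from
textbook linear-time preprocessing, the only tool we import is the classical
method for listing the mismatches between two ordinary strings.

\paragraph{Technical overview.}
A fragment CT-matches $P$ exactly when it satisfies one inequality for each edge
of $\CT(P)$. If $k$ substitutions suffice, then at most $3k$ edges are violated.
We first find these edges and then compute the distance from them.

The length of an edge is the distance between its endpoints in $P$. Let $d$ be
the length of the $(8k+1)$-st longest edge. This one number plays two roles.
\begin{itemize}
\item \emph{Many edges have length at least $d$.} For two alignments less than
$d$ apart, each of these edges yields a comparison that contradicts one of the
two. A majority vote eliminates an alignment in $\cO(k)$ time, so we can reduce
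to $\cO(n/d)$ candidates.
\item \emph{Few edges have length more than $d$.} We test those directly. All
other edges are captured by an encoding in which a substitution alters only
$\cO(d)$ symbols, so ordinary string comparison finds the violated edges of a
candidate in $\cO(kd)$ time.
\end{itemize}
The two factors of $d$ cancel, and the total is $\cO(nk)$ for every pattern.
Finally, a greedy procedure computes the distance of a candidate. It has work to
do only near violated edges, and takes $\cO(k^2)$ time.

\paragraph{Other related work.}
Eliminating one of two nearby alignments is Vishkin's \emph{duel}
technique~\cite{Vis85}, which Jargalsaikhan et al.~\cite{JHYS22} applied to exact
matching under a class of relations that includes CT-matching. Our encoding is a
truncation of the parent-distance representation of~\cite{Park20} together with
its mirror image; both are also used in~\cite{Auv25,CEM26}. Gawrychowski and
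Uzna\'nski~\cite{GU16} solve order-preserving matching with $k$ mismatches by
comparing signatures and then solving an increasing-subsequence problem, and our
algorithm has the same outline. The equivalence between changing values and
deleting them (Lemma~\ref{lem:delete}) is standard in monotonicity
testing~\cite{FLNRRS02}. Recurrence~\eqref{eq:rec} is a variant of the dynamic
program of~\cite{KH25}. The greedy rule that solves it is the tree version of the
classical algorithm for longest increasing subsequences~\cite{Fre75}, and is
folklore in programming contests (for instance, the task \emph{Heaps from
Trees}). To our knowledge, the duel on long edges, the choice of $d$, and the
$\cO(k^2)$-time execution of the greedy rule are new.

\section{Preliminaries}

We write $[a,b]$ for the set of integers from $a$ to $b$, and we work in the word
RAM model. Characters, including substituted ones, are integers, as in the
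dynamic program of~\cite[Appendix~A]{CEM26}. Only Section~\ref{sec:distance}
depends on this convention, and Appendix~\ref{app:alphabets} extends
Theorem~\ref{thm:main} to real-valued and to finite alphabets.

For an \emph{offset} $i\in[0,n-m]$, the \emph{window} $W_i$ is
$T[i+1\dd i+m]$. We call it an \emph{occurrence} if $\CHd(W_i\leadsto P)\le k$.

The following lemma is the kangaroo method~\cite{LV86,GG86}, which spends one
longest common extension query per mismatch. Such queries take constant time
after deterministic linear-time preprocessing~\cite{KSB06,BF00}.

\begin{lemma}[\cite{LV86,GG86,KSB06,BF00}]\label{lem:kangaroo}
Let $A$ and $B$ be strings of total length $N$ over the alphabet $[0,N^{\cO(1)}]$.
After $\cO(N)$-time preprocessing, given a fragment of $A$, an equally long
fragment of $B$, and $h\ge1$, we can list the first $h$ positions where the
fragments differ (all of them, if there are fewer) in $\cO(h)$ time.
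\end{lemma}

\subsection{Cartesian Trees}

For positions $a,b$ of a string $X$, write $a\prec_X b$ if $X[a]<X[b]$, or if
$X[a]=X[b]$ and $a<b$. This is a strict total order.

\begin{definition}
The nodes of $\CT(X)$ are the positions of $X$. The root is the $\prec_X$-least
position. Its left and right subtrees are built in the same way from the
positions to its left and to its right. We write $X\approx Y$ if $\CT(X)=\CT(Y)$.
\end{definition}

Throughout, $C=\CT(P)$, and $C_v$ is the set of nodes in the subtree of $v$. The
tree can be built in $\cO(m)$ time~\cite{GBT84}. An edge of $C$ with parent $u$
and child $v$ has \emph{length} $|u-v|$. It is \emph{violated} in a length-$m$
string $X$ if $v\prec_X u$.

\begin{lemma}\label{lem:basic}
Let $X$ be a string of length $m$.
\begin{enumerate}
\item[(a)] $X\approx P$ if and only if no edge is violated in $X$.
\item[(b)] If $X\approx P$, then $C_v$ is the maximal interval of positions whose
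$\prec_X$-least element is $v$.
\item[(c)] If $X\approx P$ and $v$ is a child of $u$, then
$u\prec_X v\prec_X w$ for all $w$ strictly between $u$ and $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
By construction, $C_v$ is an interval, the positions bordering it are ancestors
of $v$, and the parent of $v$ is one of them. If $X\approx P$, every node is
$\prec_X$-least in its subtree. This gives (b), (c), and one direction of (a).
Conversely, if no edge is violated, then every node is $\prec_X$-least in its
subtree by transitivity, so the construction of $\CT(X)$ picks the same roots as
that of $C$.
\end{proof}

Every violated edge needs a substitution at an endpoint, and nodes have degree at
most three. This gives the following bound.

\begin{fact}\label{fact:3k}
At most $3k$ edges are violated in an occurrence.
\end{fact}

\section{Cartesian Duels}

\begin{definition}\label{def:scale}
If $C$ has more than $8k$ edges, let $L$ consist of $8k+1$ longest edges, with
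ties broken arbitrarily, and let $d$ be the smallest length in $L$. Otherwise,
let $L$ consist of all edges and let $d=1$.
\end{definition}

In either case, $1\le d\le m$ and every edge outside $L$ has length at most $d$.
We find $L$ and $d$ in $\cO(m)$ time by bucket sort.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1cm,y=1cm]
\draw (-0.8,0) -- (8.8,0);
\node[left] at (-0.8,0) {$T$};
\draw[thick] (0,0) to[bend left=35]
  node[above] {\small the edge in $W_i$} (5.5,0);
\draw[thick,dashed] (2.5,0) to[bend left=35]
  node[above] {\small the edge in $W_j$} (8,0);
\foreach \p in {0,8} \draw[fill=white] (\p,0) circle (2.5pt);
\foreach \p in {2.5,5.5} \fill (\p,0) circle (2.5pt);
\node[below=3pt] at (0,0) {$i+a$};
\node[below=3pt] at (2.5,0) {$j+a$};
\node[below=3pt] at (5.5,0) {$i+b$};
\node[below=3pt] at (8,0) {$j+b$};
\end{tikzpicture}
\caption{In an exact match, both endpoints of an edge are $\prec_T$-smaller than
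everything between them. The two copies of the edge therefore order the black
positions in opposite ways.}
\label{fig:duel}
\end{figure}

\begin{lemma}\label{lem:duel}
Given offsets $i<j<i+d$, we can name in $\cO(k)$ time one of the windows $W_i$
and $W_j$ that is not an occurrence.
\end{lemma}

\begin{proof}
Here $d>1$, so $L$ consists of $8k+1$ edges of length at least $d$. For an edge
of $L$ with endpoints $a<b$, we have $b-a>j-i$, and hence
\[ i+a<j+a<i+b<j+b ; \]
see Figure~\ref{fig:duel}. Call $\{j+a,\,i+b\}$ the \emph{test pair} of the edge.
By Lemma~\ref{lem:basic}(c), a match at offset $i$ requires $i+b\prec_T j+a$,
while a match at offset $j$ requires $j+a\prec_T i+b$. We compare the two
positions and charge the edge to the window whose requirement fails. That window
cannot be made to CT-match $P$ without a substitution in the test pair.

A node is the left endpoint of at most two edges and the right endpoint of at
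most two edges. Thus, a position of $T$ lies in the test pairs of at most four
edges, and an occurrence is charged at most $4k$ times. There are $8k+1$ charges,
so we name the window that receives more than $4k$ of them.
\end{proof}

\begin{corollary}\label{cor:candidates}
In $\cO(nk)$ time, we can compute a set of at most $2n/d$ windows that includes
every occurrence.
\end{corollary}

\begin{proof}
Split the offsets into $\lceil (n-m+1)/d\rceil\le 2n/d$ groups of at most $d$
consecutive offsets. While a group has two remaining offsets, discard one of them
using Lemma~\ref{lem:duel}. This happens fewer than $n$ times in total.
\end{proof}

\section{Approximate CT-Matching with Substitutions}

It remains to process a single window in $\cO(kd+k^2)$ time.

\subsection{Listing the Violated Edges}

\begin{definition}
The \emph{signature} of a string $X$ is the string $\sig(X)$ of length $|X|$
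defined by $\sig(X)[a]=(\lambda,\rho)$, where $\lambda$ is the least $s\in[1,d]$
with $a-s\prec_X a$, and $\rho$ is the least $s\in[1,d]$ with $a+s\prec_X a$.
Only positions of $X$ are considered, and a component is $0$ if there is no such
$s$.
\end{definition}

The usual stack scan for nearest smaller values, run once in each direction,
computes $\sig(X)$ in $\cO(|X|)$ time.

\begin{lemma}\label{lem:list}
After $\cO(n)$-time preprocessing, given an offset $i$, we can in $\cO(kd)$ time
either conclude that $W_i$ is not an occurrence or list all edges violated in
$W_i$, of which there are then at most $3k$.
\end{lemma}

\begin{proof}
Call $v\in[1,m]$ a \emph{mismatch} if $\sig(T)[i+v]\ne\sig(P)[v]$. We make two
observations.

First, an occurrence has at most $h:=2d+k(2d+1)$ mismatches. Indeed, let
$X\approx P$ be obtained from $W_i$ by at most $k$ substitutions.
Lemma~\ref{lem:basic}(b) gives $\sig(X)=\sig(P)$. A symbol of a signature depends
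only on the characters within distance $d$. Hence $\sig(X)[v]=\sig(T)[i+v]$,
unless $v$ is among the first or last $d$ positions or lies within distance $d$
of a substitution.

Second, if an edge outside $L$ with parent $u$ and child $v$ is violated in
$W_i$, then $v$ is a mismatch. Indeed, by Lemma~\ref{lem:basic}(c), $u$ is the
nearest position on its side of $v$ that is $\prec_P$-smaller than $v$. As
$|u-v|\le d$, the component of $\sig(P)[v]$ for that side is $|u-v|$. If
$\sig(T)[i+v]$ had the same component, we would have $i+u\prec_T i+v$, and the
edge would not be violated.

We preprocess $\sig(T)$ and $\sig(P)$, whose symbols can be encoded as integers
below $(d+1)^2$, using Lemma~\ref{lem:kangaroo}. Given $i$, we ask for the first
$h+1$ mismatches, and reject $W_i$ if that many exist. Otherwise, we test every
edge of $L$ and the edge from each mismatch to its parent, if it has one. This
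finds all violated edges in $\cO(kd)$ time. If there are more than $3k$, we
reject $W_i$ by Fact~\ref{fact:3k}.
\end{proof}

\subsection{Computing the Distance}\label{sec:distance}

Fix a window $X$. An edge to a left child demands a strict inequality, and an
edge to a right child demands a weak one. To treat them alike, let $\ell(v)$ be
the number of steps to a left child on the path from the root of $C$ to $v$, and
give $v$ the \emph{label}
\[ x(v)=X[v]-\ell(v). \]
An edge is then violated exactly when the parent has a larger label than the
child. The values $\ell(v)$ and the depths of the nodes are computed once, in
$\cO(m)$ time, so any label is available in constant time.

Call a set of nodes \emph{monotone} if $x(u)\le x(w)$ whenever $u$ and $w$ belong
to the set and $u$ is an ancestor of $w$.

\begin{lemma}\label{lem:delete}
$\CHd(X\leadsto P)$ is the least number of nodes whose deletion leaves a monotone
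set.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(a), the distance is the least number of labels that must
be changed so that labels never decrease from parent to child. After such a
change, the untouched nodes form a monotone set. Conversely, given a monotone set
$K$, give each node outside $K$ the label of its nearest ancestor in $K$, or the
smallest of all labels if it has no such ancestor. Then labels never decrease
from parent to child.
\end{proof}

\paragraph{The marking procedure.}
Initially, no node is marked. We process the nodes by decreasing depth, breaking
ties by position. When processing $v$, let $D_v$ be the set of currently unmarked
descendants of $v$ whose labels are smaller than $x(v)$.
\begin{itemize}
\item If $D_v=\emptyset$, do nothing.
\item If $1\le|D_v|\le k$, mark one node of $D_v$ with the largest label.
\item If $|D_v|>k$, mark $v$.
\end{itemize}
We call $v$ \emph{active} if $D_v\neq\emptyset$. A node can be marked only by
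itself or by an ancestor, so $v$ is still unmarked when its turn comes. Each
active node therefore adds exactly one mark.

\begin{example}
Let $P=[1,2,3]$, $X=[5,1,2]$, and $k=2$. Only node $1$ is active, and it marks
node $3$. The distance is indeed $1$, although the position to be substituted is
$1$. The marks count the substitutions but need not locate them.
\end{example}

\begin{lemma}\label{lem:mark}
If the procedure marks $z$ nodes, then $\CHd_k(X\leadsto P)=\min\{k+1,z\}$.
\end{lemma}

\begin{proof}
Write $y\doteq y'$ if $\min\{k+1,y\}=\min\{k+1,y'\}$. Sums and minima of
non-negative integers respect this relation. For $t\in\mathbb Z\cup\{-\infty\}$,
let $f_v(t)$ be the least number of deletions from $C_v$ that leave a monotone
set with all labels at least $t$. Let $g_v(t)$ be the sum of $f_c(t)$ over the
children $c$ of $v$. Since $v$ is either deleted or kept,
\begin{equation}\label{eq:rec}
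f_v(t)=\begin{cases}
1+g_v(t) & \text{if } t>x(v),\\
\min\{1+g_v(t),\ g_v(x(v))\} & \text{if } t\le x(v).
\end{cases}
\end{equation}
Let $N_v(t)$ be the number of nodes of $C_v$ that, just after $v$ is processed,
are marked or have a label smaller than $t$. We show by induction from the leaves
that $f_v(t)\doteq N_v(t)$ for all $t$. The lemma then follows from
Lemma~\ref{lem:delete}, by taking $v$ to be the root and $t=-\infty$.

Let $M(t)$ be the sum of $N_c(t)$ over the children $c$ of $v$, so that
$g_v(t)\doteq M(t)$ by induction. Note that $M(t)$ counts the proper descendants
of $v$ that, just before $v$ is processed, are marked or have a label smaller
than $t$.
\begin{description}
\item[Case 1: $t>x(v)$.] The node $v$ is counted in $N_v(t)$. A new mark falls on
a node whose label is at most $x(v)$, which is counted anyway. Hence
$N_v(t)=1+M(t)\doteq f_v(t)$.
\item[Case 2: $t\le x(v)$ and $|D_v|\le k$.] Let $q$ be the number of nodes of
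$D_v$ with label at least $t$. Then $M(x(v))=M(t)+q$, so \eqref{eq:rec} gives
$f_v(t)\doteq M(t)+\min\{1,q\}$. This equals $N_v(t)$, because $v$ is not
counted, and a node with label at least $t$ gets marked exactly when $q\ge1$.
\item[Case 3: $t\le x(v)$ and $|D_v|>k$.] Here $M(x(v))\ge|D_v|\ge k+1$, so
\eqref{eq:rec} gives $f_v(t)\doteq 1+M(t)$. This equals $N_v(t)$, because the new
mark is on $v$.\qedhere
\end{description}
\end{proof}

\begin{lemma}\label{lem:fast}
Given the list of all edges violated in $X$, of length at most $3k$, we can
compute $\CHd_k(X\leadsto P)$ in $\cO(k^2)$ time.
\end{lemma}

\begin{proof}
We run the marking procedure until it ends or places $k+1$ marks, which suffices
by Lemma~\ref{lem:mark}. When $v$ is processed, the following holds:
\begin{equation}\tag{$*$}
\text{if $w$ is an inactive proper descendant of $v$ and $x(w)\ge x(v)$, then
$C_w\cap D_v=\emptyset$.}
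\end{equation}
Indeed, $D_w$ was empty and marks are never removed, so every unmarked node of
$C_w$ has a label at least $x(w)$.

\emph{Processing one node.} To find $D_v$, we search downwards from $v$. At a
proper descendant $w$, we continue to the children of $w$ only if $w$ is active
or $x(w)<x(v)$. By $(*)$, this misses no node of $D_v$. We stop early if we have
found $k+1$ nodes of $D_v$. Each proper descendant from which we continue is
active, is marked, or is one of the nodes found. So far, at most $k$ nodes are
active and at most $k$ are marked. As $C$ is binary, processing $v$ takes
$\cO(k)$ time.

\emph{Skipping the other nodes.} Applying $(*)$ to the children of $v$ shows that
$v$ can be active only if it has an active child or is the parent in a violated
edge. We keep a list of pending nodes, which initially holds the parents in the
violated edges. We repeatedly remove and process the pending node that comes
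first in the processing order. If it is active and has a parent, we add the
parent to the list, unless it is already there. A parent comes later in the order
than its child, so the nodes are handled in the right order, each at most once,
and every skipped node is inactive. At most $4k+1$ nodes ever enter the list, and
each is selected and processed in $\cO(k)$ time.

The flags ``marked'' and ``active'' are kept in two arrays of length $m$ that are
shared by all windows. At the end, we reset the $\cO(k)$ entries that were set.
\end{proof}

\subsection{Wrap-Up}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In $\cO(n)$ time, we compute $C$, $L$, $d$, the depths, and the values $\ell(v)$,
and we perform the preprocessing of Lemma~\ref{lem:list}.
Corollary~\ref{cor:candidates} yields at most $2n/d$ candidate windows. We apply
Lemma~\ref{lem:list} to each candidate and, unless it is rejected, compute its
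value using Lemma~\ref{lem:fast}. No other window is an occurrence, so for all of
them we output $k+1$. The total time is
\[ \cO\Bigl(nk+\frac nd\cdot(kd+k^2)\Bigr)\subseteq\cO(nk^2). \qedhere \]
\end{proof}

\section{Conclusions and Open Problems}

The lengths of the edges of $\CT(P)$ carry all the information that we needed
about how $P$ can overlap itself. Every step of the algorithm except
Lemma~\ref{lem:fast} fits within $\cO(nk)$ time. Can the distance be computed
from the violated edges in time near-linear in $k$? It would also be interesting
to know whether duels on long edges remain useful when insertions and deletions
are allowed.

\appendix
\section{Other Alphabets}\label{app:alphabets}

The distance depends on which characters may be substituted in. We show that
Theorem~\ref{thm:main} also holds under the two other natural conventions.
Everything before Section~\ref{sec:distance} is valid over any totally ordered
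alphabet, so only that section has to be adapted.

\paragraph{Rational or real characters.}
Use the labels $x(v)=(X[v],-\ell(v))$, ordered lexicographically. Again, an edge
is violated exactly when the parent has a larger label than the child, so the
untouched nodes of any solution form a monotone set. For a small enough rational
$\varepsilon>0$, the numbers $X[v]-\varepsilon\ell(v)$ are ordered in the same
way as the labels. Given a monotone set, we change these numbers as in the proof
of Lemma~\ref{lem:delete} and add $\varepsilon\ell(v)$ back, which yields a
string that CT-matches $P$. Thus, Lemma~\ref{lem:delete} holds.
Lemmas~\ref{lem:mark} and~\ref{lem:fast} only compare labels, so they carry over,
with $t$ ranging over the labels and $-\infty$.

\paragraph{A finite alphabet.}
Identify the alphabet with $[1,\sigma]$, and keep the labels $x(v)=X[v]-\ell(v)$.
Precompute $\ell^*(v)=\max_{w\in C_v}\ell(w)$, and call $v$ \emph{high} if
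$x(v)>\sigma-\ell^*(v)$. We claim that the distance is the least number of
deletions that leave a monotone set with no high node and no label below~$1$.

Let $r$ be the root. If $X'\approx P$ is a string over $[1,\sigma]$ with labels
$x'$, then
\[ 1\le x'(r)\le x'(v)\le x'(w)\le\sigma-\ell(w)
   \qquad\text{for all $v$ and all $w\in C_v$}. \]
Hence the untouched nodes form a set of the stated kind. Taking $X'=P$ also shows
that $1\le\sigma-\ell(w)$ for all $w$. Conversely, extend such a set as in
Lemma~\ref{lem:delete}, giving label $1$ to deleted nodes without a kept
ancestor. Every node $w$ then has a label in $[1,\sigma-\ell(w)]$, and so a
character in $[1,\sigma]$. This proves the claim.

We add one overriding rule to the marking procedure: a high node is active and
marks itself. In the definition of $f_v$, we require all high nodes to be
deleted. For a high node $v$, we get $f_v(t)=1+g_v(t)\doteq 1+M(t)=N_v(t)$, so
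the induction in Lemma~\ref{lem:mark} goes through.

The list of pending nodes still reaches every high node $v$. Indeed,
$x(v)\le\sigma-\ell(v)$ forces $\ell^*(v)>\ell(v)$, so $v$ has a child $c$ with
$\ell^*(c)=\ell^*(v)$. Either $c$ is high, and hence active, or
$x(c)\le\sigma-\ell^*(v)<x(v)$ and the edge between them is violated.

The answer is $\min\{k+1,f_r(1)\}=\min\{k+1,N_r(1)\}$. If the procedure ends with
at most $k$ marks, it remains to count the unmarked nodes with labels below $1$,
up to $k+1$ of them. This is one more $\cO(k)$-time search as in
Lemma~\ref{lem:fast}, started from an imaginary parent of $r$ with label~$1$.

\end{document}
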